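# A Short Proof of the Constant Gap for Lattice-Partition Downlink NOMA without SIC

Claude

*Autonomous unpublished manuscript*

## Abstract

The central result of M. Qiu's thesis *Lattice Coding for Downlink Multiuser Transmission* is that a lattice-partition scheme with single-user decoding comes within a constant gap of the capacity region of the $K$-user Gaussian broadcast channel. The gap depends only on the normalized second moment $\psi$ of the base lattice. It is $1+\frac12\log_2(2\pi e\cdot5\psi)$ bits for the strongest user and $1+\frac12\log_2(2\pi e\cdot6\psi)$ bits for the others. We prove this result, for the same scheme and every base lattice, from one entropy estimate and the parallelogram law. All users are treated at once. The proof also lowers the constants $5$ and $6$ to $7/3$ and $10/3$, and gives the thesis's slow fading results as a corollary.

## 1 Introduction

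In downlink non-orthogonal multiple access (NOMA), a base station superimposes the signals of several users. Gaussian inputs and successive interference cancellation (SIC) achieve the capacity region. Shieh and Huang [4] showed that pulse amplitude modulation (PAM) without SIC loses only a constant number of bits per user. Qiu, Huang, Shieh and Yuan [2] extended this to an arbitrary base lattice. Their result is Proposition 5.1 of the thesis [1], and it is the theorem reproved here. Its slow fading counterparts are Propositions 6.1 and 6.2 of [1], first published in [3].

The proof in [1] starts from the linear deterministic model and imports its one-bit approximation of the capacity region [5]. It splits the interfering constellations at the noise level, proves a multi-dimensional Ozarow–Wyner bound [6], and applies that bound to the part above the noise. The other users' entropies are then subtracted through chain rules. The strong user, the weak user and the $K$-user case are analyzed separately.

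Recently, Shao and Qiu [7] avoided the deterministic model in the case of two users and PAM of arbitrary order. They use the Ozarow–Wyner bound, a minimum distance analysis, and a case analysis over power allocations and time sharing. Their gaps are about $1.2$ bits at certain boundary points and $(2.960,4.160)$ bits in the time-sharing range. They leave $K>2$ to future work.

### 1.1 Main Contributions

- We analyze user $k$ modulo the $k$-th lattice of the partition chain. This removes the weaker users and the transmitter's modulo operation exactly. After a uniform vector is added, the observation is exactly uniform, so only one entropy has to be estimated. No deterministic model, constellation splitting or super-user is needed.
- We bound the energy of the coset leaders by the parallelogram law. The bound telescopes along the chain, which explains why the gap is independent of $K$.
- The resulting inequality holds at every signal-to-noise ratio (SNR). It therefore covers slow fading without a second analysis.

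Several ingredients are borrowed. Modulo-lattice channels and their entropy analysis come from Forney, Trott and Chung [8] and Erez and Zamir [9]. Adding a uniform vector is the device of Ozarow and Wyner [6], used here at the channel output. Fang et al. [10] removed other NOMA users by a modulo operation in a different scheme, based on distinct primes. The proof of Lemma A.1 is related to Magazinov's argument [11] bounding the covering radius by the second moment. We are not aware of an earlier statement of that lemma.

## 2 Background on Lattices

Logarithms are to base 2, and $\operatorname{Var}(\mathsf W)=\mathbb E\|\mathsf W-\mathbb E\mathsf W\|^2$. Let $\Lambda\subset\mathbb R^n$ be any full-rank lattice. The transmitted signal will be normalized, so we may assume that $\Lambda$ has unit volume.

For a positive integer $q$, let $[\mathbf x]_q$ be a shortest vector of the coset $\mathbf x+q\Lambda$. Ties are broken by any fixed rule that depends only on the coset. The range $\mathcal V_q$ of this map is the Voronoi cell of $q\Lambda$. The points $[\boldsymbol\lambda]_q$ with $\boldsymbol\lambda\in\Lambda$ are the *coset leaders* of $\Lambda/q\Lambda$.

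Throughout, $\mathsf U$ is uniform on $\mathcal V_1$ and independent of all symbols and noises. The normalized second moment of $\Lambda$ is $\psi=\frac1n\mathbb E\|\mathsf U\|^2$.

Call $\mathsf W$ *uniform modulo $q\Lambda$* if $[\mathsf W]_q$ is uniform on $\mathcal V_q$. In that case, by scaling,

$$
h([\mathsf W]_q)=n\log q,\qquad \mathbb E\|\mathsf W\|^2\ge\mathbb E\|[\mathsf W]_q\|^2=nq^2\psi. \tag{1}
$$

We use three standard facts.

**(F1)** Adding an independent vector preserves uniformity modulo $q\Lambda$. This is the translation invariance of volume on $\mathbb R^n/q\Lambda$.

**(F2)** If $\mathsf S$ is uniform on a complete set of representatives of $\Lambda/q\Lambda$ and independent of $\mathsf U$, then $\mathsf S+\mathsf U$ is uniform modulo $q\Lambda$. Indeed, the cells $\mathbf s+\mathcal V_1$ partition a fundamental region of $q\Lambda$.

**(F3)** If $\mathsf W$ has a bounded density $p$ and finite variance, then

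$$
h([\mathsf W]_q)\le h(\mathsf W)\le\frac n2\log\frac{2\pi e\operatorname{Var}(\mathsf W)}{n}.
$$

The first inequality holds because the density of $[\mathsf W]_q$ at $[\mathbf w]_q$ is $\sum_{\boldsymbol\lambda\in q\Lambda}p(\mathbf w+\boldsymbol\lambda)\ge p(\mathbf w)$. The second is the Gaussian maximum entropy bound.

Finally, write

$$
G(x)=\tfrac12\log(2\pi e\,\psi x).
$$

Applying (F3) to $\mathsf U$, whose entropy is zero, gives $G(1)\ge0$.

## 3 System Model and the Lattice-Partition Scheme

### 3.1 System Model

The base station sends $\mathsf X\in\mathbb R^n$ with $\mathbb E\|\mathsf X\|^2\le n$. User $k$ observes

$$
\mathsf Y_k=\sqrt{\mathsf{SNR}_k}\,\mathsf X+\mathsf Z_k,\qquad \mathsf Z_k\sim\mathcal N(\mathbf 0,\mathbf I_n),
$$

where $\mathsf Z_k$ is independent of the input and $\mathsf{SNR}_1\ge\dots\ge\mathsf{SNR}_K>0$. The capacity region [12] consists of the nonnegative tuples $(C_1,\dots,C_K)$ such that

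$$
C_k\le\frac12\log\frac{1+A_k\mathsf{SNR}_k}{1+A_{k-1}\mathsf{SNR}_k},\qquad k=1,\dots,K, \tag{2}
$$

for some cumulative power fractions $0=A_0\le A_1\le\dots\le A_K=1$.

### 3.2 The Scheme

We recall the scheme of [1, Chapter 5]. Given nonnegative integers $m_1,\dots,m_K$, put

$$
Q_k=2^{m_1+\dots+m_k},\qquad M_k=m_k+\dots+m_K,\qquad \rho_k=\frac{4^{M_k}}{\mathsf{SNR}_k},
$$

with $Q_0=1$ and $M_{K+1}=0$. The users' symbols $\mathsf V_1,\dots,\mathsf V_K$ are independent, and $\mathsf V_k$ is uniform on the coset leaders of $\Lambda/2^{m_k}\Lambda$. Define

$$
\mathsf S_k=\sum_{i=1}^kQ_{i-1}\mathsf V_i,\qquad \mathsf X=\beta\,[\mathsf S_K-\mathbf d]_{Q_K}.
$$

The residue of $\mathsf S_k$ modulo $Q_k\Lambda$ determines the digits $\mathsf V_1,\dots,\mathsf V_k$ in turn, and there are $Q_k^n$ digit strings. Hence $\mathsf S_k$ is uniform on a complete set of representatives of $\Lambda/Q_k\Lambda$.

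The deterministic dither $\mathbf d$ minimizes $\mathbb E\|[\mathsf S_K-\mathbf d]_{Q_K}\|^2$, and $\beta>0$ makes $\mathbb E\|\mathsf X\|^2=n$. By (F1) and (1), the average of this energy over $\mathbf d\in\mathcal V_{Q_K}$ is $nQ_K^2\psi$. The minimum is at most the average, so, as in [1] and [13],

$$
\beta^{-2}\le Q_K^2\psi. \tag{3}
$$

Nothing else about the dither is used. If every $m_k$ is zero, nothing is sent and the rate bounds below are trivial.

With single-user decoding, user $k$ achieves

$$
R_k=\tfrac1nI(\mathsf V_k;\mathsf Y_k)
$$

bits per real dimension. The design rule of [1] requires $M_k\le\max\{0,\lceil\frac12\log\mathsf{SNR}_k\rceil\}$ for all $k$. We call such a tuple *admissible*. Equivalently,

$$
M_k=0\quad\text{or}\quad\rho_k<4,\qquad\text{for each }k. \tag{4}
$$

## 4 Analysis of the Rates and the Gap to Capacity

We state the two results first and prove them in Sections 4.1 and 4.2.

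**Proposition 1.** *For every base lattice, every tuple $(m_1,\dots,m_K)$, every $k$ and every $\mathsf{SNR}_k>0$,*

$$
R_k\ge m_k-G\!\left(2-Q_{k-1}^{-2}+\rho_k\right). \tag{5}
$$

**Proposition 2 (constant gap).** *The following hold for every base lattice, every $K$ and all SNRs.*

1. *Every admissible tuple satisfies $R_1>m_1-G(5)$, and $R_k>m_k-G(6)$ for $k\ge2$.*
2. *For every point $(C_1,\dots,C_K)$ of the capacity region, the tuple $m_k=\lfloor C_k\rfloor$ is admissible and satisfies*

$$
C_1-R_1<1+G(7/3),\qquad C_k-R_k<1+G(10/3)\quad(k\ge2). \tag{6}
$$

Part 2 implies the gaps $1+G(5)$ and $1+G(6)$ of [1, Proposition 5.1]. Part 1 is the rate guarantee that [1] attaches to each admissible design, for which the transmitter needs only quantized SNRs.

### 4.1 Analysis of the Individual Rate

*Proof of Proposition 1.* Lemma A.1 in the Appendix gives $\mathbb E\|\mathsf V_i\|^2\le2(4^{m_i}-1)n\psi$. By independence, for $0\le j\le K$,

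$$
\operatorname{Var}(\mathsf S_j)\le2n\psi\sum_{i=1}^{j}\left(Q_i^2-Q_{i-1}^2\right)=2n\psi\,(Q_j^2-1). \tag{7}
$$

Let $\mathsf N=\mathsf Z_k/(\beta\sqrt{\mathsf{SNR}_k})$. By (3), $\operatorname{Var}(\mathsf N)\le n\psi\,Q_{k-1}^2\rho_k$. Form

$$
\mathsf Y'=\left[\frac{\mathsf Y_k}{\beta\sqrt{\mathsf{SNR}_k}}+\mathbf d+\mathsf U\right]_{Q_k}=[\mathsf S_k+\mathsf U+\mathsf N]_{Q_k}.
$$

The second equality holds because $Q_K\Lambda\subseteq Q_k\Lambda$ and $\mathsf S_K-\mathsf S_k\in Q_k\Lambda$. Then

$$
\begin{aligned}
R_k&\overset{(a)}{\ge}\tfrac1n h(\mathsf Y')-\tfrac1n h(\mathsf Y'\mid\mathsf V_k)\\
&\overset{(b)}{\ge}\log Q_k-\tfrac12\log\frac{2\pi e\operatorname{Var}(\mathsf S_{k-1}+\mathsf U+\mathsf N)}{n}\\
&\overset{(c)}{\ge}\log Q_k-G\!\left(2(Q_{k-1}^2-1)+1+Q_{k-1}^2\rho_k\right).
\end{aligned}
$$

Here $(a)$ is data processing. In $(b)$, the first entropy is given by (1), since $\mathsf Y'$ is uniform by (F2) and (F1). The second is bounded by (F3), since fixing $\mathsf V_k$ makes $\mathsf S_k$ a translate of $\mathsf S_{k-1}$. Step $(c)$ adds the variances of three independent vectors.

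Because $Q_k=2^{m_k}Q_{k-1}$, the last line is the right side of (5). ∎

### 4.2 Capacity Gap Analysis

*Proof of Proposition 2.* The quantity $2-Q_{k-1}^{-2}$ equals $1$ for $k=1$ and is always less than $2$.

For part 1, if $M_k=0$ then $m_k=R_k=0$, and the claim follows from $G(1)\ge0$. Otherwise $\rho_k<4$ by (4), and we apply (5).

For part 2, the right side of (2) is nondecreasing in the SNR. Replace $\mathsf{SNR}_j$ by $\mathsf{SNR}_k$ in the bound for each $j\ge k$. The sum of these bounds telescopes, giving

$$
M_k\le\sum_{j\ge k}C_j\le\tfrac12\log(1+\mathsf{SNR}_k).
$$

If $M_k\ge1$, it follows that $\mathsf{SNR}_k\ge4^{M_k}-1\ge\frac34\,4^{M_k}$, that is, $\rho_k\le4/3$. Thus the tuple satisfies (4). When $M_k\ge1$, (6) follows from (5) and $C_k<m_k+1$. When $M_k=0$, it follows from $C_k<1$. ∎

**Remark 1.** Remark 5.2 of [1] describes, without a rate analysis, a variant with no modulo operation at the transmitter: $\mathsf X=\beta(\mathsf S_K-\mathbf d)$ with $\mathbf d=\mathbb E\mathsf S_K$. For this variant, (7) gives $\beta^{-2}\le2Q_K^2\psi$. The same proof then gives (5) with $2\rho_k$ in place of $\rho_k$, and (6) with constants $11/3$ and $14/3$.

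### 4.3 The Gap for Certain Lattices

The table lists the bounds in bits per real dimension, rounded up.

| $\Lambda$ | $\psi$ | User 1, [1] | User 1, (6) | Users $k\ge2$, [1] | Users $k\ge2$, (6) |
|---|---|---|---|---|---|
| $\mathbb Z^n$ | $1/12$ | 2.42 | 1.87 | 2.55 | 2.13 |
| $A_2$ | $5/(36\sqrt3)$ | 2.39 | 1.84 | 2.52 | 2.10 |
| $D_4$ | $13/(120\sqrt2)$ | 2.36 | 1.81 | 2.49 | 2.07 |
| $E_8$ | $929/12960$ | 2.31 | 1.76 | 2.44 | 2.02 |

## 5 Extension to Slow Fading Channels

Now let $\mathsf{SNR}_k$ be a positive random variable with a continuous distribution. It is constant over a codeword and known to receiver $k$, while the transmitter knows only its distribution. Given $\epsilon_k\in(0,1)$, the outage rate is

$$
R_k^{\rm out}=\sup\{r:\mathbb P(R_k<r)\le\epsilon_k\}.
$$

Let $s_k$ be the largest number with $\mathbb P(\mathsf{SNR}_k<s_k)=\epsilon_k$, and order the users so that $s_1\ge\dots\ge s_K$. The outage capacity region is (2) with $s_k$ in place of $\mathsf{SNR}_k$ [14, Theorem 1].

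**Proposition 3.** *Every tuple $(m_1,\dots,m_K)$ satisfies*

$$
R_k^{\rm out}>\min\left\{m_k,\ \tfrac12\log s_k-M_{k+1}\right\}-G(3). \tag{8}
$$

*For every point $(C_1,\dots,C_K)$ of the outage capacity region, the tuple $m_k=\lfloor C_k\rfloor$ satisfies (6) with $R_k^{\rm out}$ in place of $R_k$.*

*Proof.* The right side of (5) increases with $\mathsf{SNR}_k$, and $\mathsf{SNR}_k\ge s_k$ with probability $1-\epsilon_k$. Hence (5) holds for $R_k^{\rm out}$ with $\rho_k=4^{M_k}/s_k$. The inequality $2-Q_{k-1}^{-2}+\rho_k<3\max\{1,\rho_k\}$ now gives (8). The argument of Section 4.2, with $s_k$ in place of $\mathsf{SNR}_k$, gives (6). ∎

**Remark 2.** Proposition 3 contains Propositions 6.1 and 6.2 of [1]. Those concern Rayleigh fading, where $s_k=F(\epsilon_k)\overline{\mathsf{SNR}}_k$ with $F(\epsilon)=-\ln(1-\epsilon)$. They use tuples that are admissible for the mean SNRs $\overline{\mathsf{SNR}}_k$.

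For $k\ge2$, (8) is the bound of Proposition 6.1 with $G(3)$ in place of $G(18)$. For $k=1$ and $m_1\ge1$, admissibility gives $\frac12\log\overline{\mathsf{SNR}}_1>M_1-1$. So (8) yields

$$
R_1^{\rm out}>\min\{m_1,\ m_1+\tfrac12\log F(\epsilon_1)\}-1-G(3),
$$

which is also trivially true for $m_1=0$. This is the remaining bound of Proposition 6.1, with the same improvement.

Proposition 6.2 assumes $\epsilon_k<0.6321$. Then $s_k\le\overline{\mathsf{SNR}}_k$, so our tuple is admissible for the mean SNRs as well. The gaps stated there are all at least $1+G(18)$, and for $1<k<K$ they diverge as $\epsilon_k\to0$. The gaps in (6) are smaller and do not depend on $\epsilon_k$.

## 6 Summary

Modulo $Q_k\Lambda$, user $k$ sees only its own symbol, the lower digits of the superposition, and noise. The lower digits have variance at most $2n\psi(Q_{k-1}^2-1)$, however many users they carry. One maximum entropy estimate then gives (5). The constant-gap results of [1] for both Gaussian and slow fading channels follow by rounding the target rates down.

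## Appendix A: A Lemma on Coset Leaders

**Lemma A.1.** *Let $q=2^m$ with $m\ge0$ an integer, and let $\mathsf V$ be uniform on the coset leaders of $\Lambda/q\Lambda$. Then*

$$
\mathbb E\|\mathsf V\|^2\le2(q^2-1)\,n\psi.
$$

*Proof.* If $q=1$ then $\mathsf V=\mathbf 0$, so assume that $q$ is even. Let $\mathsf W=[\mathsf V+\mathsf U]_q$. We make three observations.

- By (F2) and (1), $\mathbb E\|\mathsf W\|^2=q^2n\psi$.
- The vector $\mathsf W-\mathsf U$ lies in $\mathsf V+q\Lambda$, where $\mathsf V$ is shortest. So $\|\mathsf W-\mathsf U\|\ge\|\mathsf V\|$.
- Since $q$ is even, $\mathsf W+\mathsf U\equiv\mathsf V+2\mathsf U\pmod{2\Lambda}$. The vector $2\mathsf U$ is uniform modulo $2\Lambda$, so (F1) and (1) give $\mathbb E\|\mathsf W+\mathsf U\|^2\ge4n\psi$.

By the parallelogram law,

$$
\mathbb E\|\mathsf V\|^2+4n\psi\le\mathbb E\|\mathsf W-\mathsf U\|^2+\mathbb E\|\mathsf W+\mathsf U\|^2=2q^2n\psi+2n\psi. \qquad∎
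$$

**Remark 3.** Equality holds for $\Lambda=\mathbb Z^n$ and $q=2$. In [1, Appendix B], the interference below the noise level is instead bounded by $q^2n\psi$. That estimate is proved there for a suitably dithered constellation, and it can fail for the leaders themselves: for $\mathbb Z/2\mathbb Z$ their energy is $1/2>1/3$. Lemma A.1 needs no dither and holds for every tie-breaking rule.

## Bibliography

[1] M. Qiu, *Lattice Coding for Downlink Multiuser Transmission*, Ph.D. thesis, University of New South Wales, 2019. arXiv:1906.06651.

[2] M. Qiu, Y.-C. Huang, S.-L. Shieh, and J. Yuan, "A lattice-partition framework of downlink non-orthogonal multiple access without SIC," *IEEE Trans. Commun.*, vol. 66, no. 6, 2018.

[3] M. Qiu, Y.-C. Huang, J. Yuan, and C.-L. Wang, "Lattice-partition-based downlink non-orthogonal multiple access without SIC for slow fading channels," *IEEE Trans. Commun.*, vol. 67, no. 2, 2019.

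[4] S.-L. Shieh and Y.-C. Huang, "A simple scheme for realizing the promised gains of downlink nonorthogonal multiple access," *IEEE Trans. Commun.*, vol. 64, no. 4, 2016.

[5] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, 2011.

[6] L. H. Ozarow and A. D. Wyner, "On the capacity of the Gaussian channel with a finite number of input levels," *IEEE Trans. Inf. Theory*, vol. 36, no. 6, 1990.

[7] Y. Shao and M. Qiu, "On the rate region of i.i.d. discrete signaling and treating interference as noise for the Gaussian broadcast channel," arXiv:2604.04092, 2026.

[8] G. D. Forney, M. D. Trott, and S.-Y. Chung, "Sphere-bound-achieving coset codes and multilevel coset codes," *IEEE Trans. Inf. Theory*, vol. 46, no. 3, 2000.

[9] U. Erez and R. Zamir, "Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, vol. 50, no. 10, 2004.

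[10] D. Fang, Y.-C. Huang, Z. Ding, G. Geraci, S.-L. Shieh, and H. Claussen, "Lattice partition multiple access: A new method of downlink non-orthogonal multiuser transmissions," in *Proc. IEEE GLOBECOM*, 2016. arXiv:1604.05169.

[11] A. Magazinov, "A proof of a conjecture by Haviv, Lyubashevsky and Regev on the second moment of a lattice Voronoi cell," arXiv:1707.03809, 2017.

[12] P. P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, no. 2, 1974.

[13] G. D. Forney, "Multidimensional constellations—Part II: Voronoi constellations," *IEEE J. Sel. Areas Commun.*, vol. 7, no. 6, 1989.

[14] W. Zhang, S. P. Kotagiri, and J. N. Laneman, "On downlink transmission without transmit channel state information and with outage constraints," *IEEE Trans. Inf. Theory*, vol. 55, no. 9, 2009.
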